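# A short proof of the classification of exotic fourth-order superintegrable potentials separating in polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobar-Ruiz, López Vieyra and Winternitz classified the exotic planar potentials that separate in polar coordinates and admit a fourth-order integral. The radial part is $a/r$ or $br^2$, and in quantum mechanics the angular part is given by the general sixth Painlevé transcendent. We give a short proof that can be checked by hand. A suitable operator ordering reduces all the determining equations to one scalar equation. The classification and the integrals are read off from it, in classical and quantum mechanics at once.

## 1. The theorem

Let $p_1,p_2$ be the Cartesian momenta and $L$ the angular momentum. Put

$$H=\tfrac12(p_1^2+p_2^2)+R(r)+\frac{S(\theta)}{r^2},\qquad X=L^2+2S(\theta). \tag{1}$$

We allow $\hbar\ge0$, where $\hbar=0$ means classical mechanics. All statements are local, all functions are analytic, and $R,S$ are real. Throughout, $T$ is a primitive of $S$.

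To *normalize* $H$ means to rotate the plane, add a constant to $R$, or move a term $c/r^2$ from $R$ into $S/r^2$.

A fourth-order integral with real leading term is *nontrivial* if that term is not a linear combination of the leading terms of $H^2$, $HX$ and $X^2$.

In [1], $S$ is called exotic if it satisfies no linear differential equation. We need less. Let $K=\mathbb R(\cos\theta,\sin\theta)$, and call $S$ **exotic** if $1,S,S'$ are linearly independent over $K$. Thus we exclude only linear equations of order at most one with trigonometric coefficients.

For $k=1,2$, say that $S$ has **type $k$** in the following cases.

*If $\hbar>0$:*

$$S=k^2\hbar^2\left(W'(x)-\frac{2W(x)\cos k\theta+2q_7+\frac18}{\sin^2k\theta}\right),\qquad x=\sin^2\frac{k\theta}2, \tag{2}$$

where, for some real constants $q_7,\dots,q_{10}$, the real function $W$ satisfies

$$x^2(1-x)^2W''^2=-4\left(W'U^2-W'^2U+q_7W'^2+q_8U+q_9W'+q_{10}\right),\qquad U=xW'-W. \tag{3}$$

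*If $\hbar=0$:* for some primitive $T$ and some constants $\alpha,C_1,C_2$,

$$3s^2T'^2+2ss'TT'-k^2T^2+2\alpha s^2T'=C_1\cos k\theta+C_2,\qquad s=\sin k\theta. \tag{4}$$

**Theorem.**

**(a)** *Suppose that $S$ is exotic and $H$ has a nontrivial fourth-order integral $Y$. After normalization, one of the following holds, where $a$ or $b$ may be zero.*

| $R$ | $S$ | Leading term |
|---|---|---|
| $a/r$ | type 1 | $L^3p_2$ |
| $br^2$ | type 2 | $L^2(p_1^2-p_2^2)$ |

*If $R\neq0$, the leading term of $Y$ is a multiple of the one listed, modulo trivial terms. If $R=0$, it may also be a combination of rotated copies of both.*

**(b)** *Conversely, every potential in the table, exotic or not, has a fourth-order integral with the listed leading term. This integral is independent of $H$ and $X$, and can be chosen formally Hermitian.*

This is the content of Theorems 1 and 2 of [1], including the nonconfining case $R=0$. The second branch $x=\cos^2(k\theta/2)$ in [1] is obtained by rotating through $\pi/k$. The classical equations of [1] are (4) in the variable $\tan k\theta$, up to the additive constant in $T$.

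### Equation (3) is Painlevé VI

Equation (3) is the sigma form of Painlevé VI, called SD-I.a in [10]. As in [1], we quote the classical dictionary between the two [8, 9, 10]. It is not used in the proof of the theorem.

Let $P_6(x)$ solve Painlevé VI with the standard parameters

$$(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=\tfrac12\left((1-\vartheta_\infty)^2,\,-\vartheta_0^2,\,\vartheta_1^2,\,1-\vartheta_x^2\right).$$

Put $b_{1,2}=\frac12(\vartheta_0\pm\vartheta_1)$, $b_{3,4}=\frac12(\vartheta_x\pm\vartheta_\infty)$ and $e=b_1b_2b_3b_4$. Let $e_j$ be the elementary symmetric functions of the $b_i^2$. Then

$$\begin{aligned}W={}&\frac{\big(x(x-1)P_6'-P_6(P_6-1)\big)^2}{4P_6(P_6-1)(P_6-x)}+\frac{\vartheta_\infty^2}{8}(1-2P_6)+\frac{\vartheta_0^2}8\Big(1-\frac{2x}{P_6}\Big)\\&-\frac{\vartheta_1^2}8\Big(1-\frac{2(x-1)}{P_6-1}\Big)+\frac{\vartheta_x^2}8\Big(1-\frac{2x(P_6-1)}{P_6-x}\Big)\end{aligned} \tag{5}$$

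solves (3) with $-4(q_7,q_8,q_9,q_{10})=(e_1,\,4e,\,e_2-2e,\,e_3)$. Every solution of (3) with $W''\not\equiv0$ arises in this way for suitable complex parameters, and (3) has the Painlevé property. The theorem imposes no relation among the $q_j$, so all four parameters of $P_6$ occur.

The constant $2q_7+\frac18$ in (2) agrees with the substitutions in Section IV of [1], and with [3, 6]. The corresponding constants in the final formulas of [1] are misprinted. All comparisons here refer to the June 2017 arXiv version of [1]. I have not seen the later correction cited in [6].

### Previous work and what is new

Painlevé VI first appeared in this setting for third-order integrals [2]. The only derivation of the fourth-order classification that I know is [1]. It uses six determining PDEs with thirteen auxiliary functions, a long compatibility PDE, and eight fifth-order radial equations. Two nonlinear fifth-order angular equations are then separately integrated twice and matched with a Chazy equation. The final selection of $R$ is reported without its calculation. The Coulomb case in which both kinds of leading term occur together is not treated.

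Part (b) has recently been revisited. Marquette and Post [6] verify the two integrals by computer algebra. Marquette and Parr [7] construct such systems from ladder operators, together with higher-order families of the kind conjectured in [3]. Both start from the known radial potentials.

The idea of expanding an integral in powers of $H$ and $X$ is due to Kalnins, Kress and Miller [4]. Berntson, Marquette and Miller [5] use it to obtain two coupled fourth-order PDEs, and rederive the third-order result with $R=0$ assumed.

The new points here are these:

1. We let $X$ act by symmetrized multiplication. The quantum determining equations then decouple just as the classical ones do, leaving the single equation (9).
2. That equation gives the radial potential in a few lines, and gives one angular equation for all cases.
3. The mixed Coulomb case is excluded, and the whole classification is proved under a precise and weak meaning of "exotic".
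4. Both integrals are given by the one-line formula (20).

## 2. One determining equation

Put

$$r=e^t,\qquad p=-i\hbar\partial_t,\qquad L=-i\hbar\partial_\theta,\qquad v(t)=r^2R,\qquad \varepsilon=\hbar^2/4.$$

Then

$$G:=r^2H=\tfrac12p^2+v+\tfrac12X.$$

Write $\{F,Z\}=\frac i\hbar[F,Z]$ and $F\circ Z=\frac12(FZ+ZF)$. For $\hbar=0$, the symbols $p,L$ are the momenta conjugate to $t,\theta$. The two operations are then the Poisson bracket, with $\{L,\theta\}=1$, and the ordinary product.

An *angular operator* is a polynomial in $L$ whose coefficients are functions of $(t,\theta)$. On angular operators define

$$\lambda F=X\circ F,\qquad \delta F=\tfrac12\{X,F\}.$$

The maps $\lambda$, $\delta$ and $\partial_t$ commute. We also use the Lenard operators, familiar from KdV theory:

$$\Lambda_S=\varepsilon\partial_\theta^3-2S\partial_\theta-S',\qquad \Lambda_v=\varepsilon\partial_t^3-2v\partial_t-v'.$$

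For a function $\psi$ we have $(\psi\circ L)\circ L=\psi\circ L^2+\varepsilon\psi_{\theta\theta}$. Hence, for a function $\phi$,

$$\delta\phi=\phi_\theta\circ L,\qquad \delta(\phi\circ L)=(\phi_\theta\circ L)\circ L-S'\phi=\mathcal M_\theta\phi,\qquad \mathcal M_\theta:=\Lambda_S+\lambda\partial_\theta. \tag{6}$$

Now let $Y=Pp+\frac{i\hbar}2P_t+N$ with $P,N$ angular. We have $\{G,p\}=-v'$, and $\{G,F\}=F_tp-\frac{i\hbar}2F_{tt}+\delta F$ for angular $F$. Therefore

$$\{G,Y\}=P_tp^2+(\delta P+N_t)p+\varepsilon P_{ttt}-v'P+\tfrac{i\hbar}2(\delta P_t-N_{tt})+\delta N.$$

Substitute $p^2=2r^2H-2v-X$ and $P_tX=\lambda P_t+i\hbar\,\delta P_t$. The Leibniz rule gives $r^2\{H,Y\}=\{G,Y\}+2r^2PH$. Writing $E$ for right multiplication by $2H$, we obtain

$$r^2\{H,Y\}=(\delta P+N_t)\circ p+\delta N+\mathcal M_tP,\qquad \mathcal M_t:=\Lambda_v-\lambda\partial_t+Ee^{2t}(\partial_t+1). \tag{7}$$

This remains true when $P,N$ are polynomials in $E$, with all factors $2H$ placed at the far right.

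Every differential operator has a unique expansion

$$Y=Pp+\tfrac{i\hbar}2P_t+N,\qquad P=A\circ L+B,\qquad N=C\circ L+D,$$

where $A,B,C,D$ are polynomials in $\lambda,E$ whose coefficients are functions of $(t,\theta)$. Here $(\lambda^i\phi)\circ L$ is to be read as $\lambda^i(\phi\circ L)$. Indeed, the leading symbols of the terms are functions times

$$L^{2i}(p^2+L^2)^j\cdot(Lp,\ p,\ L\ \text{ or }\ 1),$$

and these form a basis of the polynomials in $p,L$. Induction on the order gives the expansion, and shows that no term has order greater than that of $Y$.

By (6),

$$\begin{aligned}\delta P+N_t&=\mathcal M_\theta A+D_t+(B_\theta+C_t)\circ L,\\ \delta N+\mathcal M_tP&=\mathcal M_\theta C+\mathcal M_tB+(D_\theta+\mathcal M_tA)\circ L.\end{aligned}$$

So by (7) every integral satisfies

$$D_t=-\mathcal M_\theta A,\qquad D_\theta=-\mathcal M_tA. \tag{8}$$

Conversely, every solution of (8) defines an integral with $B=C=0$. The compatibility condition of (8) is our determining equation:

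$$\boxed{(\lambda\Delta-E\,\Pi+\mathcal K)A=0,} \tag{9}$$

where

$$\Delta=\partial_t^2+\partial_\theta^2,\qquad \Pi=e^{2t}(\partial_t+1)(\partial_t+2),\qquad \mathcal K=\partial_\theta\Lambda_S-\partial_t\Lambda_v.$$

If $Y$ has order four, then

$$A=\lambda A_1+EA_2+A_0.$$

The leading term of $Y$ comes from $A_1$, $A_2$ and the part of $D$ quadratic in $\lambda,E$. Taking real parts in (8), we may assume that $A$ and $D$ are real without changing this term.

By (8), $A_1$ and $A_2$ determine the quadratic part of $D$ up to constant coefficients. Thus **$A_1$ and $A_2$ determine the leading term of $Y$ modulo trivial terms.** In particular, they do not both vanish when $Y$ is nontrivial.

## 3. The radial potential

In Sections 3–5 we assume the hypotheses of (a). Exoticity is used only through the following lemma.

**Lemma.**

(i) *The functions $1,T,T'$ are linearly independent over $K$.*

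(ii) *Let $\mathcal D$ be a constant-coefficient differential operator in $\theta$ whose characteristic roots are simple and lie in $i\mathbb Z$. If $\eta$ and $\mathcal D(\eta T)$ are trigonometric polynomials, then $\eta=0$.*

*Proof.* (i) A dependence gives either $S\in K$, or $T=fS+g$ with $f,g\in K$. In the second case $fS'+(f'-1)S+g'=0$. Both contradict exoticity.

(ii) Solving the constant-coefficient equation gives $\eta T=f+\theta g$ with trigonometric polynomials $f,g$. If $g=0$, then $\eta T\in K$. Otherwise $(\eta T/g)'\in K$. In either case (i) forces $\eta=0$. ∎

A *$k$-th harmonic* is a linear combination of $\cos k\theta$ and $\sin k\theta$. Angle brackets denote real linear span.

### Step 1: $A_2=0$

The terms of (9) of degrees two and one in $\lambda,E$ give

$$\Pi A_2=0,\quad \Pi A_1=\Delta A_2,\quad \Delta A_1=0,\qquad \Delta A_0=-\mathcal KA_1,\quad \Pi A_0=\mathcal KA_2. \tag{10}$$

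The first two equations give

$$A_2=\sum_{k=1}^2e^{-kt}\beta_k(\theta),\qquad A_1=\sum_{k=1}^4e^{-kt}s_k(\theta),\qquad \beta_k''+k^2\beta_k=k(k+1)s_{k+2}.$$

By the third, $s_k$ is a $k$-th harmonic. Hence the $\beta_k$ are trigonometric polynomials.

Write $\equiv$ for equality modulo trigonometric polynomials in $\theta$ with coefficients depending on $t$. If $\phi$ is such a polynomial, then

$$\mathcal K\phi\equiv-\partial_\theta(2T'\phi_\theta+T''\phi)=-\partial_\theta\big(\Delta(T\phi)-T\Delta\phi\big).$$

With $F=A_0-(TA_1)_\theta$, the last two equations of (10) therefore give

$$\Delta F\equiv0,\qquad \Pi F\equiv-\partial_\theta\Delta(TA_2).$$

Since $e^{-2t}\Pi$ commutes with $\Delta$, it follows that $\Delta\big(e^{-2t}\partial_\theta\Delta(TA_2)\big)\equiv0$. In other words,

$$\partial_\theta(\partial_\theta^2+k^2)\big(\partial_\theta^2+(k+2)^2\big)(\beta_kT)$$

is a trigonometric polynomial for $k=1,2$. By the Lemma, $A_2=0$.

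Now (10) gives $\Pi A_1=\Pi A_0=0$, so

$$A=e^{-t}u_1+e^{-2t}u_2,\qquad u_k=\lambda s_k+g_k(\theta),\qquad (s_1,s_2)\neq(0,0). \tag{11}$$

### Step 2: $R=a/r$ or $R=br^2$

Put

$$v_k=(\partial_t-k)(\partial_t-2k)v,\qquad \mathcal L_k=\lambda(\partial_\theta^2+k^2)+\partial_\theta\Lambda_S-\varepsilon k^4.$$

Since $\partial_t\Lambda_v(e^{-kt})=e^{-kt}(\varepsilon k^4-v_k)$, equation (9) becomes

$$\sum_{k=1}^2e^{-kt}\big(\mathcal L_ku_k+v_k(t)\,u_k\big)=0. \tag{12}$$

Normalization lets us delete multiples of $1$ and $e^{2t}$ from $v$. It affects $A$ only by translating $\lambda$ and $E$.

Suppose only one $u_k$ is nonzero. Then (12) makes $v_k$ constant, so $v\in\langle1,e^{kt},e^{2kt}\rangle$. After normalization, $R=a/r$ if $k=1$ and $R=br^2$ if $k=2$.

Suppose both are nonzero. They are linearly independent, since proportionality would force $s_1=s_2=0$. Applying $\Pi$ to (12) then gives $\Pi(e^{-kt}v_k)=0$ for both $k$. Hence

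$$v\in\langle e^{-t},1,e^t,e^{2t}\rangle\cap\langle1,e^t,e^{2t},e^{4t}\rangle,$$

and after normalization $R=a/r$.

We conclude that $R=a/r$, or that $R=br^2$ and $u_1=0$. In the latter case set $a=0$. In both cases (12) reads

$$\mathcal L_2u_2=0,\qquad \mathcal L_1u_1=-3a\,u_2. \tag{13}$$

## 4. The angular equation

Fix $k$ and drop it as a subscript. Define $\eta$ and $\omega$ by

$$u=\lambda s+(sT)'+\eta,\qquad \omega=\eta''+k^2\eta.$$

For any function $f(\theta)$,

$$\Lambda_Sf=\varepsilon f'''-(\partial_\theta^2+k^2)(fT)+(f''+k^2f)T.$$

Applying this to $f=s$ and to $f=\eta$, and using $s''=-k^2s$, gives

$$\mathcal L_ku=\lambda\omega+(\omega T)'+\varepsilon(\omega''-k^2\omega)+J', \tag{14}$$

where

$$\begin{aligned}J:={}&\Lambda_S\big((sT)'\big)-\varepsilon k^4sT-(\partial_\theta^2+k^2)(\eta T)\\ ={}&\varepsilon\big(sT''''+4s'T'''-6k^2sT''-4k^2s'T'\big)\\&-3sT'T''-4s'T'^2-s'TT''+2k^2sTT'-(\partial_\theta^2+k^2)(\eta T).\end{aligned} \tag{15}$$

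The harmonic $s$ is an integrating factor. Term-by-term differentiation shows that $sJ=I'$, where

$$\begin{aligned}I:={}&\varepsilon\big((s^2T'')'-(4k^2s^2+2s'^2)T'\big)\\&-\tfrac32s^2T'^2-ss'TT'+\tfrac12(s'^2+k^2s^2)T^2\\&-s\eta T'+(s'\eta-s\eta')T.\end{aligned} \tag{16}$$

By (14), $\mathcal L_ku=0$ if and only if $\eta$ is a $k$-th harmonic and $J$ is constant.

Suppose $s\ne0$. Rotate and rescale so that $s=\sin k\theta$. Changing the additive constant in $T$ changes $\eta$ by a multiple of $s'$, so a harmonic $\eta$ can be brought to the form $\alpha s$. Thus $\mathcal L_ku=0$ amounts to

$$s=\sin k\theta,\qquad \eta=\alpha s,\qquad I\in\langle1,\cos k\theta\rangle. \tag{17}$$

For $\hbar=0$ this is exactly (4).

## 5. The two harmonics do not couple

We show that $au_2=0$ in (13). Suppose instead that $a\ne0$ and $u_2\neq0$. By (13) and (14), $\eta_2$ is a second harmonic, $\omega_1=-3as_2$, and

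$$J_2'=0,\qquad \eta_1=as_2+\text{(a first harmonic)},\qquad J_1'=-3a(\eta_2+5\varepsilon s_2). \tag{18}$$

If $s_k=0$, then $J_k=-(\partial_\theta^2+k^2)(\eta_kT)$, and Lemma (ii) gives $\eta_k=0$. Since $u_2\ne0$, this shows that $s_2\neq0$. Then $\eta_1\neq0$, so $s_1\ne0$ too.

Write $s_k$ as a multiple of $\sin\varphi$, where $\varphi=k\theta+\text{const}$. For both values of $k$, (18) gives $J_k\in\langle1,\cos^2\varphi,\sin\varphi\cos\varphi\rangle$. Since $I_k'=s_kJ_k$,

$$I_k\in\langle1,\cos\varphi,\cos^3\varphi,\sin^3\varphi\rangle,\qquad \frac{I_k}{s_k^2}\in\Big\langle\frac1{\sin^2\varphi},\frac{\cos\varphi}{\sin^2\varphi},\cos\varphi,\sin\varphi\Big\rangle.$$

So $I_k/s_k^2$ has a primitive in $K$.

Put $c_k=s_k'/s_k$ and $d_k=2\varepsilon k^2+\eta_k/s_k$. Using $c_k'=-k^2-c_k^2$, we can write (16) as

$$\frac{I_k}{s_k^2}=\varepsilon T'''-\tfrac32T'^2+\Omega_k',\qquad \Omega_k=c_k\big(2\varepsilon T'-\tfrac12T^2\big)-d_kT. \tag{19}$$

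Subtracting these two equations and integrating gives $\Omega_1-\Omega_2\in K$.

Since $c_1\neq c_2$, there are $m,n\in K$ with $c_km+d_k=n$ for both $k$. Put

$$y=T-m,\qquad w=2\varepsilon y'-\tfrac12y^2.$$

Then $\Omega_k\in c_kw-ny+K$. Hence $w\in K$, and (19) gives

$$\varepsilon y'''-\tfrac32y'^2-3m'y'-(ny)'\in K.$$

Multiply by $4\varepsilon$ and use the identity

$$4\varepsilon\big(\varepsilon y'''-\tfrac32y'^2\big)=2\varepsilon w''+w'y-2wy'.$$

The result is linear in $y$:

$$(w'-4\varepsilon n')\,y-(2w+12\varepsilon m'+4\varepsilon n)\,y'\in K.$$

By Lemma (i), both coefficients vanish.

If $\varepsilon=0$, this gives $w=0$. Then $y=0$ and $T\in K$, contradicting the Lemma.

If $\varepsilon>0$, it gives $(m'+n)'=0$. Hence

$$(s_km)'=s_k(m'+n-d_k)=\text{const}\cdot s_k-\eta_k.$$

By (18), $s_1m$ is a trigonometric polynomial of degree exactly 2, while $s_2m$ is one of degree at most 2. Then $s_2(s_1m)$ has degree 4 and $s_1(s_2m)$ has degree at most 3. These are the same function, a contradiction.

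Thus $au_2=0$, and $\mathcal L_ku_k=0$ for both $k$. So (17) holds, after a rotation, for each $k$ with $s_k\neq0$. There is at least one such $k$. It must be $k=1$ if $a\ne0$, and $k=2$ if $b\neq0$.

## 6. Reduction to the sigma form

Let $\hbar>0$. We show that (17) holds for some $T$ and $\alpha$ if and only if $S$ has type $k$. Exoticity is not needed here.

The substitution $T(\theta)=k\tilde T(k\theta)$, $\alpha=k^2\tilde\alpha$ gives $I=k^4\tilde I$, so we may take $k=1$. Put

$$\xi=\cos\theta,\qquad \rho=1-\xi^2=s^2,\qquad T=h(\xi)/s,$$

and let a dot denote $d/d\xi$. Since $d/d\theta=-s\,d/d\xi$,

$$\begin{aligned}T'&=-\dot h-\xi h/\rho,\\ s^2T''&=s\big(\rho\ddot h+\xi\dot h+(1+\xi^2)h/\rho\big),\\ (s^2T'')'&=-\rho\,\tfrac{d}{d\xi}(\rho\ddot h)-(1+\rho)\dot h-(2+\rho)\xi h/\rho.\end{aligned}$$

With $\kappa=\alpha+\varepsilon$, formula (16) becomes

$$I=-\varepsilon\rho\,\tfrac{d}{d\xi}(\rho\ddot h)+\varepsilon\dot h+\kappa(\rho\dot h+\xi h)-\tfrac32\rho\dot h^2-2\xi h\dot h+\tfrac12h^2.$$

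Set $h=f+\kappa\xi$. Up to an additive constant, $I$ equals

$$\hat I=-\varepsilon\rho\,\tfrac{d}{d\xi}(\rho\ddot f)-(2\kappa-\varepsilon)\dot f-\tfrac32\rho\dot f^2-2\xi f\dot f+\tfrac12f^2.$$

Condition (17) says that $\hat I$ is affine in $\xi$. Now $-2\ddot f\,\hat I=\dot\Phi$, where

$$\Phi=\varepsilon(\rho\ddot f)^2+(2\kappa-\varepsilon)\dot f^2+\dot f^3-\dot f(\xi\dot f-f)^2.$$

If $\ddot f\not\equiv0$, it follows that (17) is equivalent to

$$\Phi\in\langle\,\xi\dot f-f,\ \dot f,\ 1\,\rangle.$$

If $f$ is affine, both conditions hold: $\Phi$ is constant, and the $\xi^2$ terms in $\hat I$ cancel.

Finally put $\xi=1-2x$, $f=8\varepsilon W(x)$ and $q_7=(2\kappa-\varepsilon)/(16\varepsilon)$. Then

$$\dot f=-4\varepsilon W',\qquad \xi\dot f-f=-4\varepsilon(W'-2U),\qquad \rho\ddot f=8\varepsilon x(1-x)W'',$$

and so

$$\Phi=64\varepsilon^3\Big(x^2(1-x)^2W''^2+4\big(W'U^2-W'^2U+q_7W'^2\big)\Big).$$

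The condition on $\Phi$ is therefore (3), with arbitrary $q_8,q_9,q_{10}$. Moreover,

$$T=\hbar^2\,\frac{2W+(2q_7+\frac18)\cos\theta}{\sin\theta},$$

whose derivative is (2). This proves the assertions of (a) about $R$ and $S$.

## 7. The integrals

Let $S$ have type $k$, with $R=a/r$ if $k=1$ and $R=br^2$ if $k=2$. By Sections 4 and 6, there are $T$ and $\alpha$ for which

$$u=\lambda s+(sT)'+\alpha s,\qquad s=\sin k\theta,$$

satisfies $\mathcal L_ku=0$. As a polynomial in $\lambda$, $u$ has the $\theta$-primitive

$$M=T\sin k\theta-\tfrac1k(\lambda+\alpha)\cos k\theta.$$

Put $\mu_1=-a$ and $\mu_2=E$. For the given $R$, the definition of $\mathcal M_t$ gives

$$\mathcal M_t(e^{-kt})=e^{-kt}(k\lambda-\varepsilon k^3)-\mu_k.$$

Take

$$A=e^{-kt}u,\qquad D=\tfrac1ke^{-kt}\mathcal M_\theta u+\mu_kM.$$

Then $D_t=-\mathcal M_\theta A$ and $D_\theta+\mathcal M_tA=\frac1ke^{-kt}\mathcal L_ku=0$. So (8) holds.

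By (6), $u\circ L=\delta M$ and $\mathcal M_\theta u=\delta^2M$. The resulting integral is

$$Y_k=r^{-k}\Big((\delta M)\big(p-\tfrac{i\hbar k}2\big)+\tfrac1k\,\delta^2M\Big)+\begin{cases}-aM,&k=1,\\ 2MH,&k=2.\end{cases} \tag{20}$$

The leading symbols of $M$, $\delta M$ and $\delta^2M$ are $-\frac1kL^2\cos k\theta$, $L^3\sin k\theta$ and $kL^4\cos k\theta$. Since $p_1+ip_2=e^{i\theta}(p+iL)/r$, the leading symbol of $Y_1$ is $L^3p_2$, and that of $Y_2$ is $-\frac12L^2(p_1^2-p_2^2)$.

As $H$ is formally Hermitian, $\frac12(Y_k+Y_k^\dagger)$ is a Hermitian integral with the same leading symbol. In the variables $(r,\theta,p,L)$ this symbol depends on $\theta$, while those of $H$ and $X$ do not. Hence the three integrals are independent. This proves (b).

Finally, for the integral $Y$ in (a), equation (11) gives $A_2=0$ and $A_1=e^{-t}s_1+e^{-2t}s_2$. Each nonzero summand is the coefficient $A_1$ of a rotated multiple of $Y_k$, and only one summand occurs when $R\ne0$. By Section 2, this determines the leading term of $Y$ modulo trivial terms, and completes the proof of (a). ∎

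## References

1. A. M. Escobar-Ruiz, J. C. López Vieyra, P. Winternitz, *Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials*, arXiv:1706.08655.
2. F. Tremblay, P. Winternitz, *Third order superintegrable systems separating in polar coordinates*, arXiv:1002.1989.
3. A. M. Escobar-Ruiz, P. Winternitz, İ. Yurduşen, *General Nth-order superintegrable systems separating in polar coordinates*, arXiv:1806.06849.
4. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Superintegrability and higher order constants for quantum systems*, arXiv:1002.2665; *Tools for verifying classical and quantum superintegrability*, SIGMA 6 (2010), 066.
5. B. K. Berntson, I. Marquette, W. Miller Jr., *A new approach to analysis of 2D higher order quantum superintegrable systems*, arXiv:1909.08654.
6. I. Marquette, S. Post, *Painlevé VI superintegrability and Heun–Racah algebras*, arXiv:2611.00322.
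7. I. Marquette, A. J. L. Parr, *Generalized ladder operators and construction of families of superintegrable systems with Painlevé VI*, arXiv:2611.17117.
8. M. Jimbo, T. Miwa, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II*, Physica D 2 (1981), 407–448.
9. K. Okamoto, *Studies on the Painlevé equations. I. Sixth Painlevé equation*, Ann. Mat. Pura Appl. 146 (1987), 337–381.
10. C. M. Cosgrove, G. Scoufis, *Painlevé classification of a class of differential equations of the second order and second degree*, Stud. Appl. Math. 88 (1993), 25–87.
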